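\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{Pricing the Envy Cycle:\\ Improved Best-of-Both-Worlds Guarantees for Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman, Mauras, Narayan and Ponitka showed that agents with subadditive valuations always admit a lottery that is ex-ante $\frac12$-envy-free and ex-post $\frac12$-EFX and EF1. They asked whether ex-post $\frac12$-EFX allows an ex-ante factor above $\frac12$. We show that it allows $\frac34$. If EF1 is required as well, we obtain the factor $\frac{n}{2n-1}$ for $n$ agents in polynomial time, and we prove that no factor above $\frac{19}{20}$ is possible. For all monotone valuations, we show that exact ex-ante envy-freeness is compatible with ex-post EFX with bounded charity. The positive results rest on a version of the envy cycles procedure that keeps prices on the bundles.
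\end{abstract}

\section{Introduction}

Suppose that $m$ indivisible items are to be divided among $n$ agents, and that agent $i$ assigns a value $v_i(S)$ to each bundle $S$. Envy-freeness (EF) asks that nobody value another agent's bundle above her own. This cannot always be achieved, and there are two common remedies. The first deletes an item from the other agent's bundle before the comparison: \emph{some} item in the case of EF1, and \emph{any} item in the case of EFX. The second draws the allocation at random and compares expected values.

\medskip
\textbf{Best-of-both-worlds fairness.}
A best-of-both-worlds guarantee applies both remedies at once. It asks for a lottery that is fair in expectation (ex ante) and whose every outcome is nearly fair (ex post). For additive valuations, ex-ante EF can be combined with ex-post EF1~\cite{AFSV}. For subadditive valuations, Feldman, Mauras, Narayan and Ponitka~\cite{FMNP} obtained ex-ante $\frac12$-EF together with ex-post $\frac12$-EFX and EF1. To our knowledge this factor has not been improved; recent work~\cite{KPVVY,PV} reports it as the state of the art.

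\medskip
\textbf{Our contribution.}
No factor better than $\frac12$ is known for EFX under subadditive valuations, even without an ex-ante requirement. We therefore concentrate on the ex-ante factor, and on a problem left open in~\cite{FMNP}.

\medskip\noindent
\textbf{Main Question:} Is ex-post $\frac12$-EFX compatible with ex-ante $\alpha$-EF for some $\alpha>\frac12$?

\medskip\noindent
\textbf{Main Result (Theorem~\ref{thm:main}):} Every subadditive instance has a lottery that is ex-ante $\frac34$-EF and ex-post $\frac12$-EFX. The factor $\frac34-\varepsilon$ can be attained in polynomial time.

\medskip
This lottery need not be ex-post EF1. We prove three further positive results.
\begin{enumerate}
\item Keeping \emph{both} ex-post guarantees of~\cite{FMNP}, we obtain ex-ante $\frac{n}{2n-1}$-EF in polynomial time (Theorem~\ref{thm:ef1}). Our algorithm lists the whole lottery, whose support has size at most $n(n-1)+1$. Computing such a small lottery was another open problem in~\cite{FMNP}. The factor rises to $\frac23$ if the valuations are additive, or if EF1 is relaxed to EF2.
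\item For all monotone valuations, \emph{exact} ex-ante EF is compatible with ex-post EFX with bounded charity (Theorem~\ref{thm:charity}). The previous factor was $\frac12$, with no bound on the number of donated items~\cite{KPVVY}.
\item For subadditive valuations and $0<\beta\le\frac12$, ex-ante $\frac1{1+\beta}$-EF is compatible with ex-post $\beta$-EFX (Theorem~\ref{thm:tradeoff}). So the ex-ante factor can be taken arbitrarily close to $1$ with a constant EFX factor.
\end{enumerate}
The ideal strengthening of~\cite{FMNP} would replace ex-ante $\frac12$-EF by exact EF and keep everything else. That statement is false.

\medskip\noindent
\textbf{Impossibility Result (Theorem~\ref{thm:imp}):} For every $\alpha>\frac{19}{20}$ and $\beta>0$, some instance with three subadditive agents and four items has no lottery that is ex-ante $\alpha$-EF, ex-post $\beta$-EFX and ex-post EF1.

\medskip
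We do not determine the optimal factor for complete allocations. In particular, for general subadditive valuations with EF1 required, our gain over $\frac12$ vanishes as $n$ grows.

\subsection{Our Techniques}

\textbf{From prices to lotteries.}
Panchapakesan and Vaish~\cite{PV} showed by duality that an ex-ante EF lottery exists whenever every rescaling of the valuations has an admissible allocation that can be made envy-free by payments. They also showed that EF1 allocations of this kind need not exist. We use an approximate and algorithmic form of their reduction, in which prices need only remove most of the envy, and only in expectation. The prices serve the analysis, and nobody pays them.

\medskip
\textbf{Envy cycles with prices.}
We maintain a partial allocation with prices under which nobody is envious. Bundles of price zero play the role of unenvied bundles. When a new bundle is formed, it goes to its highest bidder, and the other agents move along arcs of indifference. No agent's utility ever falls, and this yields the ex-post guarantees. All ex-ante loss comes from one final step that disposes of the leftover items.

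\medskip
\textbf{The final step.}
The indifference graph is covered by trees whose roots hold bundles of price zero. If there are $s$ roots, giving the leftovers to a random root loses a factor $1+1/s$. With one root nothing need be lost, so the obstacle to $\frac34$ is $s=2$. There we let one carefully chosen agent accept a worse bundle with probability $\frac13$.

\subsection{Related Work}

\textbf{Envy cycles and charity.}
The envy cycles procedure is due to Lipton et al.~\cite{LMMS}, and $\frac12$-EFX for subadditive valuations to Plaut and Roughgarden~\cite{PR}. No factor above $2^{-1/6}$ can be guaranteed for this class~\cite{MS}. Chaudhury et al.~\cite{CKMS} proved that EFX with bounded charity is always attainable. We take from them the use of minimal envied sets and of cycles through the sources of the envy graph. Lemma~\ref{lem:extremal} is a priced version of their theorem.

\medskip
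\textbf{Payments.}
Our equilibria are competitive equilibria of the assignment game~\cite{SS} played on the bundles. Equivalently, they are envy-freeable allocations~\cite{HS}. Partial allocations equipped with payments are also used in work on subsidies, for example in~\cite{BKNS,Log}. Our fixed-point argument in Section~\ref{sec:exact} is in the spirit of those for rent division~\cite{Su}.

\medskip
\textbf{Best-of-both-worlds fairness.}
Besides~\cite{FMNP,PV}, the closest work is that of Kavitha et al.~\cite{KPVVY}, who randomize the charity algorithm. For monotone valuations they obtain ex-ante $\frac12$-EF with ex-post EFX and an unenvied pool. For subadditive valuations they obtain ex-ante $\frac12$-proportionality with bounded charity. They also obtain ex-ante $\frac13$-EF with ex-post $\frac12$-EFX by handing the pool to an unenvied agent, as we do in our simplest case. On the negative side, \cite{FMNP} rules out ex-ante EF with ex-post $\beta$-EFX for $\beta>(\sqrt5-1)/2$.

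\section{Preliminaries}

There are $n\ge2$ agents and $m$ items. Each valuation $v_i:2^{[m]}\to\mathbb R_{\ge0}$ is monotone and has $v_i(\emptyset)=0$. It is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$. We write $S+g$ and $S-g$ for adding and deleting an item. In algorithmic statements the values are integers bounded by $V$ and accessed by value queries, and ``polynomial'' means polynomial in $n$, $m$ and $\log V$.

A \emph{partial allocation} $X=(X_1,\dots,X_n)$ consists of disjoint bundles. Its \emph{pool} $P$ is the set of remaining items, and its \emph{welfare} is $\sum_i v_i(X_i)$. Allocations are complete ($P=\emptyset$) unless we call them partial.

\medskip
\textbf{Ex-post fairness.}
$X$ is \emph{$\beta$-EFX} if $v_i(X_i)\ge\beta\, v_i(X_j-g)$ for all $i,j$ and all $g\in X_j$, and \emph{EFX} if this holds with $\beta=1$. It is \emph{EF$k$} if for all $i,j$ some $S\subseteq X_j$ with $|S|\le k$ satisfies $v_i(X_i)\ge v_i(X_j\setminus S)$. A partial allocation is \emph{EFX with bounded charity} if it is EFX, $|P|<n$, and $v_i(X_i)\ge v_i(P)$ for all $i$. A lottery has one of these properties \emph{ex post} if all its outcomes have it. None of these properties, nor additivity or subadditivity, is affected by multiplying each $v_i$ by its own positive constant.

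\medskip
\textbf{Ex-ante fairness.}
A lottery $X$ is \emph{ex-ante $\alpha$-EF} if $\E[v_i(X_i)]\ge\alpha\,\E[v_i(X_j)]$ for all $i,j$, and \emph{ex-ante EF} if this holds with $\alpha=1$.

\section{Our Main Result: Ex-Ante $\frac34$-EF, Ex-Post $\frac12$-EFX}

\begin{theorem}\label{thm:main}
Every instance with subadditive valuations has a lottery that is ex-ante $\frac34$-EF and ex-post $\frac12$-EFX. For every $\varepsilon>0$, a lottery that is ex-ante $(\frac34-\varepsilon)$-EF and ex-post $\frac12$-EFX can be listed in time polynomial in $n$, $m$, $\log V$ and $1/\varepsilon$.
\end{theorem}

\subsection{From Prices to Lotteries}

When a bundle carries a price, an agent's \emph{net value} for it is her value minus the price.

\begin{definition}
Let $\rho\ge1$. A lottery $X$ is \emph{$\rho$-priced} if nonnegative prices can be put on the bundles of each outcome so that, with $q_j$ the expected price of agent $j$'s bundle,
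\[
\E[v_i(X_j)]-q_j\;\le\;\rho\,\bigl(\E[v_i(X_i)]-q_i\bigr)\qquad\text{for all } i\ne j.
\]
\end{definition}

For $\rho=1$ and deterministic allocations, the first part of the next lemma is the reduction of~\cite{PV}, and we follow their argument.

\begin{lemma}\label{lem:reduction}
Let $\F$ be a set of partial allocations. Suppose that for every $\lambda\in\mathbb R_{>0}^n$ some lottery on $\F$ is $\rho$-priced for the valuations $(\lambda_iv_i)_i$. Then some lottery on $\F$ with at most $n(n-1)+1$ outcomes is ex-ante $\frac1\rho$-EF for $(v_i)_i$. If $\rho$ is rational and the $\rho$-priced lotteries can be listed in polynomial time for integer $\lambda$, then so can this lottery.
\end{lemma}

\begin{proof}
Let $a(X)$ be the vector with entries $a_{ij}(X)=\rho\,v_i(X_i)-v_i(X_j)$ for $i\neq j$. For $\G\subseteq\F$ define
\[
Q(\G)=\{W:\ W_{ij}\ge1\text{ for all }i\ne j,\quad W\cdot a(X)\le-1\text{ for all }X\in\G\}.
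\]
Suppose that no lottery on $\G$ has $\E[a(X)]\ge0$. Strict separation from the nonnegative orthant gives $W\ge0$ with $W\cdot a(X)<0$ on $\G$. After perturbing and scaling, $W\in Q(\G)$. Hence, if $Q(\G)$ is empty, the linear program $\E[a(X)]\ge 0$ over lotteries on $\G$ is feasible. A basic solution has at most $n(n-1)+1$ outcomes and is ex-ante $\frac1\rho$-EF.

To see that $Q(\F)$ is empty, take any $W$ with positive entries and put $W_i=\sum_{j\ne i}W_{ij}$. Let $\pi>0$ be the stationary distribution of the Markov chain with transition probabilities $W_{ij}/W_i$. Set $\lambda_i=W_i/\pi_i$ and $w_{ij}=W_{ij}/\lambda_i$. Then $\sum_jw_{ij}=\sum_jw_{ji}=\pi_i$. A lottery that is $\rho$-priced for $(\lambda_iv_i)_i$ satisfies
\[
\E[W\cdot a(X)]=\sum_{i\ne j}w_{ij}\,\E\bigl[\rho\lambda_iv_i(X_i)-\lambda_iv_i(X_j)\bigr]
\ge\sum_{i\ne j}w_{ij}(\rho q_i-q_j)=(\rho-1)\sum_i\pi_iq_i\ge0 .
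\]
So one of its outcomes has $W\cdot a(X)\ge0$, and $W\notin Q(\F)$.

For rational $W$, we can compute $\lambda$ by Gaussian elimination and scale it to integers. The preceding paragraph is then a polynomial-time separation oracle for $Q(\F)$, whose inequalities have polynomial encoding length. Given such an oracle for an empty polyhedron, the ellipsoid method finds an infeasible subsystem in polynomial time~\cite[Chapter~6]{GLS}. This gives a set $\G$ of polynomial size with $Q(\G)$ empty, and we solve the linear program on $\G$.
\end{proof}

Thus it suffices to construct, for each instance, a $\rho$-priced lottery with the desired ex-post properties.

\subsection{An Envy Cycles Procedure with Prices}

This subsection uses only monotonicity.

\begin{definition}
An \emph{equilibrium} is a partial allocation $X$ with prices $p_j\ge0$ and utilities $u_i\ge0$ such that
\[
v_i(X_j)-p_j\le u_i\quad\text{for all }i,j,\qquad\text{with equality when }i=j.
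\]
A set $S$ of items is \emph{light} if $v_i(S)\le u_i$ for all $i$. The \emph{bid} of $i$ for $S$ is $v_i(S)-u_i$, and a \emph{top bidder} is an agent with the largest bid. We draw an \emph{arc} $i\to j$ if $v_i(X_j)-p_j=u_i$.
\end{definition}

In an equilibrium, $v_i(X_i)\ge u_i$ and the welfare equals $\sum_i u_i+\sum_j p_j$. Bundles of price zero are light. Subsets of light sets are light, and a light set stays light when utilities rise.

\begin{lemma}\label{lem:root}
Without changing $X$ or lowering any utility, an equilibrium can be modified in polynomial time so that every agent is reachable along arcs from an agent whose bundle has price zero.
\end{lemma}

\begin{proof}
Let $U\neq\emptyset$ be the set of agents that are not reachable in this way. Their prices are positive, and no arc enters $U$ from outside. Lower $p_j$ and raise $u_j$ at the same rate for all $j\in U$, until one of these prices reaches zero or an arc enters $U$. The equilibrium conditions persist, and so do the arcs and prices outside $U$. Hence $U$ shrinks, and $n$ rounds suffice.
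\end{proof}

We always apply Lemma~\ref{lem:root} before using an equilibrium. We then fix an inclusion-minimal set $R$ of agents with price zero from which everyone is reachable, and call them \emph{roots}. We also fix a partition of the agents into trees $(T_r)_{r\in R}$ whose arcs point away from the roots.

Let $k\in T_r$, with tree path $r=i_0\to\dots\to i_t=k$. To \emph{free} $k$ means to give each $i_h$ with $h<t$ the bundle of $i_{h+1}$, together with its price. Afterwards $k$ has no bundle and $X_r$ has no owner. Every other agent $i\in T_r$ still has net value $u_i$ for her own bundle. Agents in different trees can be freed simultaneously.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $J\subseteq R$, and let $(Z_r)_{r\in J}$ be disjoint subsets of $P\cup\bigcup_{r\in J}X_r$. Let $k_r$ be a top bidder for $Z_r$, with a nonnegative bid. Suppose that the agents $(k_r)_{r\in J}$ lie one in each of the trees indexed by $J$. Free each $k_r$ and give her $Z_r$ at a price equal to her bid. The result is an equilibrium with the same utilities, and the welfare rises by the sum of these bids.
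\end{lemma}

\begin{proof}
The surviving bundles keep their prices. Each $Z_r$ is priced at its top bid, so no agent $i$ has net value above $u_i$ for it. Every agent $i$ has net value exactly $u_i$ for her own bundle. The discarded bundles had price zero, which gives the claim about welfare.
\end{proof}

We use the lemma mainly in two ways.
\begin{itemize}
\item \emph{Pool exchange.} If $Z\subseteq P$ is not light, let $J$ consist of the root of the tree containing a top bidder. Then $Z$ becomes a bundle, and a bundle of price zero is released into the pool.
\item \emph{Cycle exchange.} Suppose we have distinct items $(g_r)_{r\in R}$ of $P$ and sets $Z_r\subseteq X_r+g_r$ with nonnegative top bids. Map each $r$ to the root of the tree containing a top bidder for $Z_r$. Let $J$ be a cycle of this map, possibly a fixed point.
\end{itemize}
Utilities never decrease under these operations. For integer valuations, all prices and utilities in the algorithms of Lemmas~\ref{lem:start} and~\ref{lem:blocks} and Theorem~\ref{thm:ef1} remain integers between $0$ and $V$.

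\begin{lemma}\label{lem:start}
In polynomial time we can find an equilibrium in which every bundle has at most one item and every single item of the pool is light.
\end{lemma}

\begin{proof}
Start with empty bundles and $u=p=0$. While some $g\in P$ is not light, make a pool exchange with $Z=\{g\}$. An item returns to the pool only when it is light, and it then stays light. So there are at most $m$ exchanges.
\end{proof}

\subsection{An Equilibrium with a Light Pool}

Call a set $S$ \emph{$\delta$-trim} if $v_i(S-g)\le(1+\delta)u_i$ for all $i$ and all $g\in S$. An equilibrium is $\delta$-trim if all its bundles are. Raising utilities preserves this property.

\begin{lemma}\label{lem:extremal}
For monotone valuations there is a $0$-trim equilibrium in which $P$ is light and $|P|<|R|$.
\end{lemma}

\begin{proof}
The empty allocation belongs to a $0$-trim equilibrium. Among all partial allocations that do, choose one of maximum welfare and, subject to that, with the smallest pool. Apply Lemma~\ref{lem:root}.

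An inclusion-minimal non-light set is $0$-trim and has a positive top bid. So if $P$ were not light, a pool exchange with a minimal non-light subset of $P$ would raise the welfare.

Suppose that $|P|\ge|R|$, and choose distinct $g_r\in P$ for $r\in R$. If some $X_r+g_r$ is light, then $v_r(X_r+g_r)=u_r$. Adding $g_r$ to $X_r$ at price zero then gives a $0$-trim equilibrium with the same welfare and a smaller pool. Otherwise, a cycle exchange with minimal non-light sets $Z_r\subseteq X_r+g_r$ raises the welfare. Both contradict our choice.
\end{proof}

For the algorithm we allow a little slack.

\begin{lemma}\label{lem:blocks}
For subadditive valuations and $\delta\in(0,1]$, a $\delta$-trim equilibrium with a light pool can be found in time polynomial in $n$, $m$, $\log V$ and $1/\delta$.
\end{lemma}

\begin{proof}
Start from Lemma~\ref{lem:start}. We keep the pool partitioned into nonempty light \emph{blocks}, initially singletons. While there are two distinct blocks $A$ and $B$, perform the following step.

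If $A\cup B$ is light, merge the two blocks. Otherwise set $Z=A\cup B$, and delete an item $g$ from $Z$ as long as $v_i(Z-g)>(1+\delta)u_i$ for some $i$ and $g\in Z$. The final set $Z$ is $\delta$-trim and not light. Make a pool exchange with it. The released bundle, if nonempty, becomes a block, and so does each deleted item. These blocks are light.

When the process stops, the pool is light. A step without deletions lowers the number of blocks, so at most $m$ such steps occur in a row. Charge a step with deletions to the agent $i$ who caused the last deletion. At that step
\[
(1+\delta)u_i<v_i(Z)\le v_i(A)+v_i(B)\le2u_i,
\]
so $u_i$ is positive and hence at least $1$. The set $Z$ remains a bundle until it is released at price zero, and by that time $u_i\ge v_i(Z)$.

There are only $n$ bundles. So among any $n+1$ steps charged to $i$, some step's bundle has been released by the end of the last one. Over these steps $u_i$ grows by a factor of more than $1+\delta$. Since $u_i\le V$, each agent is charged $O(n\delta^{-1}\log(V+1))$ times.
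\end{proof}

\subsection{Allocating the Pool}\label{sec:pool}

Let the valuations be subadditive, and fix a $\delta$-trim equilibrium with a light pool. For a root $r$, put $D_r=X_r\cup P$. Then
\begin{equation}\label{eq:dump}
v_i(D_r)\le v_i(X_r)+v_i(P)\le 2u_i\qquad\text{for all }i.
\end{equation}
Let $N_r$ be the allocation in which $r$ receives $D_r$ and all other bundles and all prices are unchanged. In $N_r$, agent $i$ has net value at least $u_i$ for her own bundle, at most $2u_i$ for the bundle of $r$, and at most $u_i$ for every other bundle.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $\delta\in[0,1]$ and $\rho=\frac{4+2\delta}{3+\delta}$. From this equilibrium we can construct, in polynomial time, a $\rho$-priced lottery on $\frac12$-EFX allocations.
\end{lemma}

\begin{proof}
Put $\theta=(1+\delta)/2$, so that $\rho=1+\frac{\theta}{1+\theta}\ge\frac43$. Each allocation below replaces one $X_r$ by $D_r$ and permutes the bundles. By trimness, agent $i$ satisfies the $\frac12$-EFX condition in such an allocation if
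\begin{equation}\label{eq:safe}
\text{her value for her own bundle is at least }\max\{\theta u_i,\ \tfrac12v_i(D_r)\}.
\end{equation}
By~\eqref{eq:dump}, a value of at least $u_i$ is enough. Only one agent, in Case~4, will ever fall below $u_i$. We use the first of the following cases that applies.

\medskip\noindent
\emph{Case 1: for some root $r$, a top bidder for $D_r$ lies in $T_r$.}
Her bid is at least that of $r$, which is nonnegative. Lemma~\ref{lem:exchange} with $J=\{r\}$ gives an equilibrium with an empty pool, and this is $1$-priced. This case covers $|R|=1$.

\medskip\noindent
\emph{Case 2: $|R|\ge3$.}
Choose $N_r$ for a uniformly random root $r$. The expected net value of $i$ is at least $u_i$ for her own bundle, and at most $(1+1/|R|)u_i\le\frac43u_i$ for any other.

\medskip
From now on there are two roots, which we call $1$ and $2$. Define
\[
\gamma=\max\Bigl\{0,\ \max_{i\in[n],\,r\in R}\bigl(v_i(D_r)-(1+\theta)u_i\bigr)\Bigr\}.
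\]

\noindent
\emph{Case 3: some root $r$ and some $k\in T_r$ satisfy $v_k(D_r)-\gamma\ge u_k$.}
Let $K$ be the allocation obtained by freeing $k$ and giving her $D_r$ at price $\gamma$. In $K$, every agent $i$ has net value at least $u_i$ for her own bundle, at most $(1+\theta)u_i$ for the bundle of $k$, and at most $u_i$ for the rest.

Let $r'$ be the other root, and note that $r'\ne k$. Choose $K$ with probability $\frac1{1+\theta}$ and $N_{r'}$ with probability $\frac\theta{1+\theta}$. The expected net value of $i$ for the bundle of $k$, and likewise for that of $r'$, is at most $(1+\frac\theta{1+\theta})u_i=\rho u_i$. For any other agent's bundle it is at most $u_i$, and for her own it is at least $u_i$.

\medskip\noindent
\emph{Case 4: none of the above.}
Here $\gamma>0$, since otherwise Case~3 would apply with $k=r$. After renaming the roots, some agent $k$ has $v_k(D_1)=(1+\theta)u_k+\gamma$. As Case~3 fails, $k\in T_2$ and $v_k(D_2)<u_k+\gamma$. Write $b=v_k(X_1)$. Since $X_1$ and $P$ are light,
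\[
u_k\ \ge\ b\ \ge\ v_k(D_1)-v_k(P)\ \ge\ \theta u_k+\gamma .
\]
Because $\theta\ge\frac12$, this gives
\begin{equation}\label{eq:b}
u_k\le2b\qquad\text{and}\qquad v_k(D_2)\le 2b .
\end{equation}

Let $k'$ be a top bidder for $D_2$. Her bid is nonnegative, and $k'\in T_1$ because Case~1 fails. Form an allocation $M$ by freeing both $k$ and $k'$, giving $D_2$ to $k'$ at her bid, and giving $X_1$ to $k$ at price zero. In $M$, no agent $i$ has net value above $u_i$ for any bundle, and each $i\ne k$ has exactly $u_i$ for her own. Agent $k$ has value $b\ge\theta u_k$, so she satisfies~\eqref{eq:safe} by~\eqref{eq:b}.

Choose one of $M,N_1,N_2$ uniformly at random. An agent $i\ne k$ has expected net value at least $u_i$ for her own bundle and at most $\frac43u_i$ for any other. Agent $k$ has expected net value at least $(2u_k+b)/3$ for her own bundle. Her net values for the other agents' bundles are at most the following.
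\begin{center}
\begin{tabular}{l|ccc}
 & $M$ & $N_1$ & $N_2$\\\hline
bundle of root $1$ & $u_k$ & $b+u_k$ & $b$\\
bundle of root $2$ & $u_k$ & $u_k$ & $2b$\\
bundle of a non-root & $u_k$ & $u_k$ & $u_k$
\end{tabular}
\end{center}
By~\eqref{eq:b}, each row sums to at most $2u_k+2b$. Finally, $2u_k+2b\le\frac43(2u_k+b)$ because $b\le u_k$. So the lottery is $\frac43$-priced, and hence $\rho$-priced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\F$ be the set of $\frac12$-EFX allocations. Lemmas~\ref{lem:extremal} and~\ref{lem:key} with $\delta=0$ give a $\frac43$-priced lottery on $\F$ for every rescaling of the valuations, so Lemma~\ref{lem:reduction} gives the first claim. For the second, use Lemma~\ref{lem:blocks} with $\delta=1/\lceil1/\varepsilon\rceil$ in place of Lemma~\ref{lem:extremal}, and note that $\frac{3+\delta}{4+2\delta}\ge\frac34-\frac\delta8$.
\end{proof}

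\section{Keeping EF1}

\subsection{Positive Results}

\begin{theorem}\label{thm:ef1}
Let the valuations be subadditive.
\begin{enumerate}
\item[(i)] A lottery with at most $n(n-1)+1$ outcomes that is ex-ante $\frac n{2n-1}$-EF, ex-post $\frac12$-EFX and ex-post EF1 can be listed in polynomial time.
\item[(ii)] There is a lottery that is ex-ante $\frac23$-EF, ex-post $\frac12$-EFX and ex-post EF2.
\item[(iii)] If the valuations are additive, there is a lottery that is ex-ante $\frac23$-EF, ex-post $\frac12$-EFX and ex-post EF1.
\end{enumerate}
\end{theorem}

\begin{proof}
In each part we reach an equilibrium with $|P|<s$, where $s=|R|$, and split $P$ into $s$ light \emph{parcels}, some of them empty. We hand the parcels to the roots by a uniformly random cyclic shift, and leave the prices unchanged. Every agent $i$ keeps a net value of at least $u_i$ for her own bundle. Her net value for a root's bundle is at most $u_i$ plus her value for the parcel added. We then apply Lemma~\ref{lem:reduction}.

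(i) Start from Lemma~\ref{lem:start}. While $|P|\ge|R|$, choose distinct $g_r\in P$ and make a cycle exchange with $Z_r=X_r+g_r$. The top bid for $Z_r$ is nonnegative because the bid of $r$ is. Each such exchange removes items from the pool and returns none. So there are at most $m$ of them, and every single item of the pool stays light.

Now use parcels with at most one item. In each outcome, every bundle either has at most one item or has the form $Y+g$ with both $Y$ and $\{g\}$ light. In the second case $v_i(Y)\le u_i$ and $v_i(Y+g)\le2u_i$ for all $i$. Hence every outcome is EF1 and $\frac12$-EFX. A root gets a nonempty parcel with probability $|P|/s\le1-1/n$, so the lottery is $(2-1/n)$-priced.

(ii) Use Lemma~\ref{lem:extremal}. Since $|P|\le s-1\le2\lfloor s/2\rfloor$, we can use parcels with at most two items, at most $s/2$ of which are nonempty. The lottery is then $\frac32$-priced. Every bundle is $0$-trim, or is a light set together with a light parcel. So every outcome is EF2 and $\frac12$-EFX.

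(iii) Use Lemma~\ref{lem:extremal} and parcels with at most one item. As in (ii), every outcome is $\frac12$-EFX, and it is now also EF1. If $s=1$, the pool is empty. Otherwise, by additivity, the expected value to $i$ of a root's parcel is $v_i(P)/s\le u_i/2$. So the lottery is $\frac32$-priced.
\end{proof}

\subsection{An Impossibility Result}

\begin{theorem}\label{thm:imp}
For every $\alpha>\frac{19}{20}$ and $\beta\in(0,1]$, there is an instance with three subadditive agents and four items that has no lottery that is ex-ante $\alpha$-EF, ex-post $\beta$-EFX and ex-post EF1.
\end{theorem}

\begin{proof}
The items are $a,b,c,d$. Fix $K>1/\beta$ and a small $\eta>0$. Each valuation is the maximum of the additive valuations listed below, so it is monotone and subadditive (indeed XOS). Vectors give the values of $a,b,c,d$ in this order.
\[
v_1:\ (1,0,1-\eta,1-\eta),\ (0,1,1-\eta,1-\eta);\qquad
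v_2:\ (2,2,0,3),\ (0,0,3,3);\qquad
v_3:\ (1,1,K,K^2).
\]

Consider an allocation that is EF1 and $\beta$-EFX. Every item has positive value to every agent, so by EF1 no bundle is empty. Thus there is one pair and there are two single items. Three restrictions follow.
\begin{itemize}
\item If the pair contains $d$, then agent 3 holds it, since $K<\beta K^2$.
\item If the pair is $ac$ or $bc$, then agent 3 holds either the pair or $d$, since $1<\beta K$.
\item If the pair is $ab$, then agent 1 holds it, since otherwise she holds $c$ or $d$ and EF1 fails.
\end{itemize}
The instance is symmetric in $a$ and $b$. Up to this symmetry, only the nine allocations in the table below remain. For each of them we evaluate
\[
A=4v_1(X_1)+5v_2(X_2),\qquad B=2v_1(X_2)+2v_1(X_3)+v_2(X_1)+4v_2(X_3)
\]
in the limit $\eta\to0$.
\begin{center}
\begin{tabular}{c|ccccccccc}
$X_1$ & $ab$ & $ab$ & $a$ & $bc$ & $a$ & $d$ & $a$ & $c$ & $a$\\
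$X_2$ & $c$ & $d$ & $bc$ & $a$ & $d$ & $a$ & $c$ & $a$ & $b$\\
$X_3$ & $d$ & $c$ & $d$ & $d$ & $bc$ & $bc$ & $bd$ & $bd$ & $cd$\\\hline
$A$ & 19 & 19 & 19 & 18 & 19 & 14 & 19 & 14 & 14\\
$B$ & 20 & 20 & 20 & 19 & 20 & 21 & 28 & 29 & 32
\end{tabular}
\end{center}
In every column $A\le\frac{19}{20}B$. So for small enough $\eta$ we have $A<\alpha B$ in every outcome. On the other hand, adding the ex-ante $\alpha$-EF inequalities for the pairs $(1,2),(1,3),(2,1),(2,3)$ with weights $2,2,1,4$ gives $\E[A]\ge\alpha\,\E[B]$. This is a contradiction.
\end{proof}

\section{Exact and Almost Exact Ex-Ante Envy-Freeness}\label{sec:exact}

If the pool may stay unallocated, we lose nothing ex ante and do not need subadditivity.

\begin{theorem}\label{thm:charity}
Every instance with monotone valuations has a lottery on partial allocations that is ex-ante EF and ex-post EFX with bounded charity.
\end{theorem}

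\begin{proof}
The equilibrium of Lemma~\ref{lem:extremal} is $1$-priced. It satisfies $v_i(X_j-g)\le u_i$ and $v_i(P)\le u_i\le v_i(X_i)$ for all $i,j$ and $g\in X_j$, and it has $|P|<n$. Apply Lemma~\ref{lem:reduction}.
\end{proof}

For complete allocations, the ex-ante factor can be made arbitrarily close to $1$. By Theorem~\ref{thm:imp}, the next statement becomes false for $\beta<\frac1{19}$ if EF1 is added to it.

\begin{theorem}\label{thm:tradeoff}
For every $\beta\in(0,\frac12]$, every instance with subadditive valuations has a lottery that is ex-ante $\frac1{1+\beta}$-EF and ex-post $\beta$-EFX.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction}, it suffices to find a $(1+\beta)$-priced lottery on $\beta$-EFX allocations. Take the equilibrium of Lemma~\ref{lem:extremal}, put $s=|R|$, and use the notation of Section~\ref{sec:pool}. If $s=1$, the pool is empty and we are done. If $s\ge1/\beta$, a uniformly random $N_r$ works. So assume that $2\le s<1/\beta$, and put $\tau=1-s\beta\in(0,1-2\beta]$.

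For a root $r$ and $t\in[0,\tau]$, let
\[
f_i^r(t)=(1-t)\,v_i(X_r)+t\,v_i(D_r)-u_i .
\]
This is the bid of $i$ for $X_r$ when the pool comes with it with probability $t$. Let $F_r(t)$ be the set of roots whose trees contain a maximizer of $i\mapsto f_i^r(t)$. The map $F_r$ has a closed graph. Moreover $F_r(0)=\{r\}$. Indeed, the maximizers at $t=0$ are the agents with an arc to $r$, including $r$ herself, and such an agent in another tree would contradict the minimality of $R$.

We claim that there are $t_r\ge0$ with $\sum_r t_r=\tau$, and maximizers $k_r$ of $i\mapsto f_i^r(t_r)$, such that the $k_r$ lie in distinct trees. Consider pairs $(t,C)$, where $t\in\mathbb R_{\ge0}^R$ has sum $\tau$ and $C$ is a row-stochastic $R\times R$ matrix. Write $c_r$ for the sum of column $r$ of $C$. Map $(t,C)$ to the set of pairs $(t',C')$ such that $t'$ maximizes $\sum_rt'_rc_r$ and each row $r$ of $C'$ is supported on $F_r(t_r)$. This correspondence has a closed graph and nonempty convex values, so Kakutani's theorem gives a fixed point $(t,C)$.

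If $t_r=0$, then $C_{rr}=1$ and hence $c_r\ge1$. If $t_r>0$, then $c_r$ is the largest column sum, so again $c_r\ge1$. The column sums total $s$, so $C$ is doubly stochastic. By Birkhoff's theorem its support contains a permutation, which proves the claim.

Free every $k_r$, and give her $X_r$ at price $f_{k_r}^r(t_r)\ge f_r^r(t_r)\ge0$. Then add the pool to exactly one of these bundles, choosing $X_r$ with probability $t_r+\beta$. The expected net value of agent $i$ for the bundle of $k_r$ is
\[
u_i+\bigl(f_i^r(t_r)-f_{k_r}^r(t_r)\bigr)+\beta\bigl(v_i(D_r)-v_i(X_r)\bigr).
\]
This is at most $(1+\beta)u_i$, and it is at least $u_i$ when $i=k_r$. All other bundles and prices are unchanged, and their holders $i$ have net value $u_i$. So the lottery is $(1+\beta)$-priced.

It remains to check the outcomes. For $k=k_r$, the inequality $f_k^r(t_r)\ge0$ and subadditivity give
\[
v_k(X_r)\ge u_k-t_r\,v_k(P)\ge(1-\tau)u_k\ge2\beta u_k .
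\]
Every other agent $i$ has value at least $u_i$. By trimness and~\eqref{eq:dump}, any bundle with one item deleted is worth at most $2u_i$ to agent $i$. Hence every outcome is $\beta$-EFX.
\end{proof}

\section{Concluding Remarks}

Maintaining prices confines the whole ex-ante loss to the last few items, and this is the source of all our positive results. Three questions remain.

First, with both $\frac12$-EFX and EF1 required, the best ex-ante factor valid for all $n$ lies in $[\frac12,\frac{19}{20}]$, and we do not know whether it exceeds $\frac12$. Our argument can be left with $n$ roots and $n-1$ items, and it then adds an item to almost every bundle.

Second, with only $\frac12$-EFX required, the best factor lies in $[\frac34,1]$. The proof of Theorem~\ref{thm:imp} uses both ex-post conditions, so it leaves open whether exact ex-ante EF is compatible with either one alone.

Third, we have no polynomial-time algorithm for the exact factor $\frac34$, for parts (ii) and (iii) of Theorem~\ref{thm:ef1}, or for the results of Section~\ref{sec:exact}. The algorithms we do give rely on the ellipsoid method, and combinatorial ones would be of interest.

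\end{document}
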